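\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\supp}{supp}
\newcommand{\SPS}{\Sigma\Pi\Sigma}

\title{A short proof that negations are powerful in depth three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cavalar, Fabris, Mukhopadhyay, Srinivasan and Yehudayoff constructed $n$-variate polynomials that have depth-three circuits of size $O(n^3)$ and need monotone circuits of size $2^{\Omega(n)}$. We give a short counting proof of this theorem. It uses no probability and no results from communication complexity, and the only fact it quotes is the existence of explicit expanders. The main step is a one-paragraph injection. The same step gives their constant-degree separation, this time without expanders or padding, and also the lower bound for their original polynomials.
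\end{abstract}

\section{Introduction}

\subsection{Background and results}

\paragraph{Monotone versus depth-three circuits.}
Valiant~\cite{Val80} found $n$-variate polynomials that have circuits of polynomial size but need size $2^{\Omega(\sqrt n)}$ once subtraction is forbidden. Chattopadhyay, Datta and Mukhopadhyay~\cite{CDM21} brought the upper bound down to depth three, with a lower bound of $2^{\tilde\Omega(n^{1/4})}$. Chattopadhyay, Datta, Ghosal and Mukhopadhyay~\cite{CDGM22} raised the lower bound to $2^{\Omega(n)}$, for a polynomial computed by a determinant. Cavalar, Fabris, Mukhopadhyay, Srinivasan and Yehudayoff~\cite{CFMSY} achieved both improvements at once. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1]{CFMSY}}]\label{thm:main}
For every sufficiently large $n$, there is a multilinear $n$-variate polynomial $P$ with nonnegative coefficients and the following properties:
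\begin{enumerate}
\item $P$ has a $\SPS$ circuit of size $O(n^3)$, which can be constructed in time $\mathrm{poly}(n)$.
\item Every monotone arithmetic circuit for $P$ has size $2^{\Omega(n)}$.
\end{enumerate}
\end{theorem}

Our polynomial is built from an expander. Replacing the expander by a complete multigraph gives their second theorem.

\begin{theorem}[{\cite[Theorem 2]{CFMSY}}]\label{thm:const}
For every constant $k$ and every sufficiently large $n$, there is an $n$-variate polynomial $P$ of degree $k$ with nonnegative coefficients and the following properties:
\begin{enumerate}
\item $P$ has a $\SPS$ circuit of size $O(n(\log n)^2)$.
\item Every monotone arithmetic circuit for $P$ has size at least $(n/k)^{k/16}$.
\end{enumerate}
\end{theorem}

\paragraph{Later work.}
Arenas, Broadrick, Liew and Van den Broeck~\cite{ABLV26} recently used independent sets in expanders and rectangle covers to separate circuits of size $O(n)$ from monotone circuits of size $2^{\Omega(n)}$. Their upper bound comes from branching programs, rather than depth-three circuits. The other theorems of~\cite{CFMSY}, and their sequel~\cite{CFMSY2}, rest on lower bounds for monotone Boolean circuits and are not treated here.

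\subsection{Challenges and Proof Ideas}

\paragraph{The earlier proof.}
In~\cite{CFMSY}, monomials correspond to sets $T$ of vertices of an expander. The coefficient of $T$ is $(e(T)-1)^2$, where $e(T)$ counts the edges inside $T$. Such squares come from the unique disjointness problem~\cite{dW03,FMPTW15}. They were used against non-commutative monotone circuits in~\cite{HY13} and, on expanders, against structured monotone circuits in~\cite{LSM24}.

A small monotone circuit covers the support of the polynomial by few rectangles, each with its own partition of the vertices. The difficulty is to handle all partitions with one measure. To do so, \cite{CFMSY} samples an induced matching by a process of Srinivasan~\cite{Sri19} and quotes his tail bound for the number of matching edges that cross a partition. It then conditions on these edges to embed an instance of unique disjointness, and quotes the rectangle bound of Kaibel and Weltge~\cite{KW15} for that instance.

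\paragraph{The proof given here.}
We keep the coefficients, the upper bound and the passage to rectangles. Two observations replace everything else.

The first is an injection. Given an independent set $T$ in a rectangle, enlarge it as far as possible to an independent set $Z$ that contains no new member of the rectangle. Then $Z$ determines $T$. Moreover, $Z$ must touch the neighbourhood of every edge crossing the partition, or else the rectangle would have a member with exactly one edge.

The second is that the sets $Z$ can be counted exactly if each vertex of the expander holds a separate bit for each incident edge. This costs a constant factor in the number of variables. An independent set now chooses one of three states for each edge, and $Z$ has only two choices on a crossing edge. If every balanced partition is crossed by at least $b$ edges, the lower bound is therefore $(3/2)^b$.

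The ratio $3/2$ is that of Kaibel and Weltge, whose bound is a special case of Lemma~\ref{lem:inject}. We found the injection by unwinding their induction, and its maximality step is in the spirit of Minty's painting lemma~\cite{Min66}. Grouping several bits into one variable is the device that \cite{CFMSY} uses for padding, and placing bits on the ends of edges is familiar from tensor networks.

\paragraph{Organization of the paper.}
Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:more} derives Theorem~\ref{thm:const} and the lower bound for the original polynomials of~\cite{CFMSY}.

\section{The depth-three separation}\label{sec:main}

A monotone circuit has sum and product gates of fan-in two, and its inputs are variables and nonnegative reals. Its size is its number of nodes. The size of a $\SPS$ circuit is its number of wires.

\subsection{The polynomials and their $\SPS$ upper bound}

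Let $G=(V,E)$ be a graph whose vertices are partitioned into \emph{blocks} $V_1,\dots,V_k$, where $k\ge3$. Block $i$ has a variable $x_{i,U}$ for each $U\subseteq V_i$, so there are $N=\sum_i2^{|V_i|}$ variables. For $T\subseteq V$, let $e(T)$ be the number of edges contained in $T$. The set $T$ is \emph{independent} if $e(T)=0$. Define
\[
x^T=\prod_{i=1}^k x_{i,\,T\cap V_i}
\qquad\text{and}\qquad
P_G=\sum_{T\subseteq V}(e(T)-1)^2\,x^T .
\]

\begin{lemma}\label{lem:upper}
$P_G$ has a $\SPS$ circuit of size $O((|E|+1)^2N)$.
\end{lemma}

\begin{proof}
For $S\subseteq V$, the polynomial
\[
L_S=\sum_{T\supseteq S}x^T=\prod_{i=1}^k\ \sum_{S\cap V_i\subseteq U\subseteq V_i}x_{i,U}
\]
has a $\Pi\Sigma$ circuit of size $O(N)$. Expanding the square gives
\[
P_G=\sum_{f,f'\in E}L_{f\cup f'}-2\sum_{f\in E}L_f+L_\emptyset .\qedhere
\]
\end{proof}

\subsection{Monotone circuits and rectangles}

Call $A\subseteq[k]$ \emph{balanced} if $k/3\le|A|\le2k/3$, and write $V_A=\bigcup_{i\in A}V_i$. A family $R$ of subsets of $V$ is an \emph{$A$-rectangle} if
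\[
S,S'\in R\quad\Longrightarrow\quad(S\cap V_A)\cup(S'\setminus V_A)\in R .
\]
A \emph{balanced rectangle} is an $A$-rectangle for some balanced $A$. For $P=\sum_Tc_Tx^T$, let $\supp(P)=\{T:c_T\ne0\}$. The next lemma is standard~\cite{Val80,RY11}.

\begin{lemma}\label{lem:cover}
If $P=\sum_Tc_Tx^T$ has a monotone circuit with $s$ sum and product gates, then $\supp(P)$ is a union of at most $s$ balanced rectangles.
\end{lemma}

\begin{proof}
We use induction on $s$. If $P=0$ there is nothing to prove. Otherwise the output has degree $k$, while the inputs have degree at most $1\le k/3$. Take the first gate, in topological order, whose polynomial $g$ has degree greater than $k/3$. Then $\deg g\le2k/3$.

If this gate is replaced by a new variable $y$, the circuit computes a polynomial $F(x,y)$ with nonnegative coefficients. Hence
\[
P=F(x,g)=F(x,0)+gh
\]
for some $h$ with nonnegative coefficients. Nothing cancels, so both summands use only monomials of $P$. The first has a circuit with $s-1$ gates, and the induction hypothesis applies to it.

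It remains to treat $gh$ when $h\neq0$. Any monomial of $g$ times any monomial of $h$ is a monomial of $P$, and so has exactly one variable from each block. Fixing a monomial of $h$, we see that all monomials of $g$ use the same set $A$ of blocks, once each. All monomials of $h$ then use exactly the other blocks. So $\supp(gh)$ is an $A$-rectangle, and $A$ is balanced because $|A|=\deg g$.
\end{proof}

\subsection{An injection for rectangles}

An edge \emph{crosses} $A$ if exactly one of its ends is in $V_A$. For an edge $f=\{u,v\}$, let $\Gamma(f)$ be the set of vertices adjacent to $u$ or to $v$. This set includes $u$ and $v$.

\begin{lemma}\label{lem:inject}
Let $R$ be an $A$-rectangle in which no member contains exactly one edge. Then the number of independent sets in $R$ is at most the number of independent sets $Z\subseteq V$ that meet $\Gamma(f)$ for every edge $f$ crossing $A$.
\end{lemma}

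\begin{proof}
Given an independent $T\in R$, choose an independent set $Z\supseteq T$ that is maximal subject to
\begin{equation}\label{eq:code}
\text{every member of $R$ contained in $Z$ is contained in $T$.}
\end{equation}
This is possible because $Z=T$ satisfies~\eqref{eq:code}. The map $T\mapsto Z$ is injective, since $T$ is the largest member of $R$ contained in $Z$.

Suppose that $Z$ misses $\Gamma(f)$ for an edge $f=\{u,v\}$ with $u\in V_A$ and $v\notin V_A$. Then $f$ is the only edge in $Z\cup\{u,v\}$, so $Z\cup\{u\}$ and $Z\cup\{v\}$ are independent sets larger than $Z$. Both violate~\eqref{eq:code}, while $Z$ does not. Hence there are $S,S'\in R$ with
\[
u\in S\subseteq Z\cup\{u\}\qquad\text{and}\qquad v\in S'\subseteq Z\cup\{v\}.
\]
The set $(S\cap V_A)\cup(S'\setminus V_A)$ belongs to $R$, contains $f$, and lies inside $Z\cup\{u,v\}$. It therefore contains exactly one edge, a contradiction.
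\end{proof}

\subsection{The monotone lower bound}

Let $H$ be a loopless multigraph on $[k]$ with $m$ edges, and let $b(H)$ be the least number of edges leaving a balanced set. Form a graph $H^*$ by giving each edge $ij$ of $H$ two ends of its own, one placed in block $V_i$ and the other in block $V_j$. Thus $H^*$ consists of $m$ disjoint edges, and $|V_i|=\deg_H(i)$.

\begin{corollary}\label{cor:lower}
Every monotone circuit for $P_{H^*}$ has size at least $(3/2)^{b(H)}$.
\end{corollary}

\begin{proof}
Let $b=b(H)$, and let $s$ be the size of the circuit. By Lemma~\ref{lem:cover}, the family $\{T:e(T)\ne1\}$ is a union of at most $s$ balanced rectangles. An independent set of $H^*$ takes the first end, the second end or neither end of each edge. So there are $3^m$ independent sets, and all of them are in this family.

In $H^*$ we have $\Gamma(f)=f$, so the sets $Z$ of Lemma~\ref{lem:inject} cannot choose ``neither'' on a crossing edge. Each rectangle therefore contains at most $2^b3^{m-b}$ independent sets, and $3^m\le s\cdot2^b3^{m-b}$.
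\end{proof}

We apply this to the Margulis--Gabber--Galil expanders, with their loops deleted.

\begin{fact}[{\cite{GG81}; see \cite[Section 8]{HLW06}}]\label{fact:exp}
There is a constant $c>0$ such that, for every perfect square $k$, one can construct in time $\mathrm{poly}(k)$ a loopless multigraph on $[k]$ of maximum degree at most $8$ in which at least $c|A|$ edges leave every set $A$ with $|A|\le k/2$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ be the largest perfect square with $2^8k\le n$. Let $H$ be given by Fact~\ref{fact:exp}, and let $P=P_{H^*}$. This polynomial has at most $2^8k\le n$ variables.\footnote{To make all $n$ variables occur, multiply $P$ by the unused ones. This adds at most $n$ factors to each of the $O(n^2)$ products, and setting these variables to $1$ recovers $P$.} Since $m\le4k$, Lemma~\ref{lem:upper} gives a $\SPS$ circuit of size $O(n^3)$, which can be written down from $H$ in polynomial time. Since $b(H)\ge ck/3=\Omega(n)$, Corollary~\ref{cor:lower} gives the lower bound $2^{\Omega(n)}$.
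\end{proof}

\section{Further separations}\label{sec:more}

\subsection{Polynomials of constant degree}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
For $k\le2$, take $(x_1+\dots+x_n)^k$, which needs $n$ input nodes. For $k\ge3$ and $n\ge k2^{k-1}$, let $H$ join every two vertices of $[k]$ by
\[
t=\left\lfloor\frac{\log_2(n/k)}{k-1}\right\rfloor\ge\frac{\log_2(n/k)}{2k}
\]
parallel edges. Then $P_{H^*}$ has degree $k$ and $k2^{(k-1)t}\le n$ variables. There are $t\binom k2=O(\log n)$ edges, so Lemma~\ref{lem:upper} gives a $\SPS$ circuit of size $O(n(\log n)^2)$. For a balanced set $A$, the number of edges leaving it is
\[
t|A|(k-|A|)\ge\frac{2tk^2}{9}\ge\frac k9\log_2(n/k).
\]
As $\log_2(3/2)>9/16$, Corollary~\ref{cor:lower} gives the lower bound $(n/k)^{k/16}$.
\end{proof}

\subsection{The original polynomials}

The polynomial in~\cite[Theorem 1]{CFMSY} is $P_G$ for a constant-degree expander $G$ on $[k]$, with blocks $V_i=\{i\}$. It has $2k$ variables, and $b(G)=\Omega(k)$. Lemma~\ref{lem:inject} applies to it as well, and only the final count changes.

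\begin{corollary}
Let $G$ be a graph on $[k]$, $k\ge3$, with maximum degree $d\ge1$ and blocks $V_i=\{i\}$. Every monotone circuit for $P_G$ has size at least $\exp\bigl(b(G)/(2d^34^d)\bigr)$.
\end{corollary}

\begin{proof}
Fix a balanced set $A$. Each set $\Gamma(f)$ has at most $2d$ vertices, and each vertex lies in $\Gamma(f')$ for at most $d^2$ edges $f'$. So we can greedily choose $t\ge b(G)/(2d^3)$ edges $f_1,\dots,f_t$ that cross $A$ and whose sets $\Gamma(f_j)$ are pairwise disjoint.

Let $Z$ be a uniformly random independent set. Given $Z\setminus\Gamma(f_j)$, the possible values of $Z\cap\Gamma(f_j)$ are equally likely. There are at most $4^d$ of them, and one is $\emptyset$. Hence $Z$ meets all of $\Gamma(f_1),\dots,\Gamma(f_t)$ with probability at most
\[
(1-4^{-d})^t\le\exp\bigl(-b(G)/(2d^34^d)\bigr).
\]
By Lemma~\ref{lem:inject}, an $A$-rectangle inside $\supp(P_G)$ contains at most this fraction of the independent sets. The rectangles given by Lemma~\ref{lem:cover} cover all independent sets, and the bound follows.
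\end{proof}

\end{document}
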